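\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{On the best constants in Shapiro--Diananda cyclic inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 26D15}
\keywords{Shapiro's inequality, Diananda sums, Drinfeld's constant, recurrent inequalities}

\begin{abstract}
We study the cyclic sums $\sum x_i/(x_{i+1}+\cdots+x_{i+k})$ by the method of recurrent inequalities. We find the best constant in their linear lower bound exactly for all $k$ outside a set of density zero, and up to an error $O(k^{-2})$ for every $k$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Throughout, $k\geq 2$ is an integer, $L=\log 2$, and all implied constants are absolute. For a sequence $x=(x_i)$ of positive numbers with period $n\geq k$, we write
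\[
S_i=x_{i+1}+\cdots+x_{i+k},\qquad t_i=x_i/S_i .
\]
Let $B(k)$ be the largest constant for which the inequality
\begin{equation}
\label{1.1}
\sum_{i=1}^n\frac{x_i}{x_{i+1}+\cdots+x_{i+k}}\geq B(k)\,\frac nk
\end{equation}
holds for all such $n$ and $x$. We call a periodic sequence \emph{admissible} if its terms are non-negative and every $S_i$ is positive. By continuity, \eqref{1.1} holds for admissible sequences as well.

Constant sequences show that $B(k)\leq 1$. Shapiro's problem \cite{Sha} of 1954 asked whether $B(2)=1$, and the sums with general $k$ were introduced by Diananda \cite{Dia} in 1959. The answer to Shapiro's question is negative, and Drinfeld \cite{Dr} found the true value $B(2)=0.98913\ldots$ in 1971. To our knowledge, $B(k)$ has not been determined for any other $k$. The best general estimates are those of Sadov \cite{Sa1}:

\begin{theorem}
\label{thm1}
One has $k(2^{1/k}-1)\leq B(k)\leq\gamma_k$, where the explicit constants $\gamma_k$ decrease from $\gamma_2=B(2)$ to the limit $0.93049\ldots$.
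\end{theorem}

Sadov points out in \cite{Sa2,Sa3} that Drinfeld's method does not seem to apply when $k\geq3$, and that no method of comparable strength is known. Recently, Sheremet \cite{She} proved that $\inf_kB(k)=\log2$, using sharply peaked sequences whose period is slightly less than $k$. He leaves the constants for fixed $k$ as an open problem.

In this paper we solve that problem for almost all $k$. For an integer $m\geq5$, let $d_m$ be the minimum of
\begin{equation}
\label{1.2}
\begin{split}
&\frac{u_1}{2-u_1-v_1-v_2}+\frac{u_2}{2-u_1-u_2-v_1}+\frac{v_2}{1+v_1}+v_1\\
&\qquad+(m-4)\Big(\Big(\frac{2-u_1-u_2}{1+v_1+v_2}\Big)^{1/(m-4)}-1\Big)
\end{split}
\end{equation}
over non-negative $u_1,u_2,v_1,v_2$ with sum at most $1$. This is an algebraic number which does not depend on $k$. We also put
\[
k_m=m-3+\frac{d_m}{d_m-d_{m+1}} .
\]

\begin{theorem}
\label{thm2}
There are absolute constants $m_0$ and $C_0$ with the following properties. For $m\geq m_0$ the numbers $k_m$ are well defined and increasing, and $k_m\sim2m^2/\log2$. If $m>m_0$ and $k_{m-1}+C_0\leq k\leq k_m-C_0$, then
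\begin{equation}
\label{1.3}
B(k)=\frac{k\,d_m}{k+3-m}.
\end{equation}
If $m>m_0$ and $k_{m-1}\leq k\leq k_m$, then
\begin{equation}
\label{1.4}
0\leq\frac{k\,d_m}{k+3-m}-B(k)\leq\frac{C_0}{k^2}.
\end{equation}
\end{theorem}

Thus \eqref{1.3} gives $B(k)$ for all but $O(\sqrt X)$ of the integers $k\leq X$. For these $k$, equality in \eqref{1.1} is attained by an admissible sequence which repeats a group of $m$ positive terms followed by $k+3-2m$ zeros. The quotients $t_i$ in a group are roughly proportional to
\[
\tfrac25,\ \tfrac45,\ 1,\ \ldots,\ 1,\ \tfrac45,\ \tfrac25 .
\]
We deduce the following in Section \ref{sec6}, with no exceptional values of $k$.

\begin{cor}
\label{cor1}
As $k\to\infty$,
\[
B(k)=\log2+\frac{\sqrt2\,(\log2)^{3/2}}{\sqrt k}
+\Big(\frac43(\log2)^2-\frac75\log2\Big)\frac1k+O(k^{-3/2}).
\]
\end{cor}

We also show there that \eqref{1.3} really fails near each $k_m$, and that the error in \eqref{1.4} has the right order. In those windows of bounded length we do not find $B(k)$ exactly. Nor have we computed $m_0$ and $C_0$, so particular small cases such as $k=3$ remain open.

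Our method is taken from Gao's treatment \cite{G} of weighted mean matrices, which follows Kaluza and Szeg\H o \cite{KS} and Redheffer \cite{R}. Instead of solving the Lagrange equations of the full extremal problem, one uses a model solution to choose auxiliary terms, and proves a one-step, or ``recurrent'', inequality in which these terms telescope. (In ergodic optimization such terms are called sub-actions.) Here one step will cover a whole group of positive terms. We construct the model solution in Section \ref{sec2}; it is an optimized form of Sheremet's peaked sequences. In Section \ref{sec3} we use Sadov's argument to locate such groups in an arbitrary nearly extremal sequence. The interaction of two neighbouring groups is estimated in Section \ref{sec4}, and Theorem \ref{thm2} is proved in Section \ref{sec5}.

\section{Periodic Sequences and Their Lagrange Equations}
\label{sec2}

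Let $x$ be admissible, and let a range of indices be divided into consecutive intervals $I_j$ with $Y_j=\sum_{i\in I_j}x_i>0$. We call these intervals \emph{clusters} if, whenever $i\in I_j$ and $x_i>0$, the sum $S_i$ includes all later positive terms of $I_j$ and no positive term beyond $I_{j+1}$. For $i\in I_j$ we set
\[
D_i=Y_{j+1}+\sum_{l\in I_j,\ l>i}x_l,\qquad \ell_i=\log(1+x_i/D_i).
\]
The $\ell_i$ telescope, so that
\begin{equation}
\label{2.1}
\Lambda_j:=\sum_{i\in I_j}\ell_i=\log\Big(1+\frac{Y_j}{Y_{j+1}}\Big),\qquad
\omega_j:=\frac{Y_{j+2}}{Y_j+Y_{j+1}}=\frac{e^{-\Lambda_j}}{e^{\Lambda_{j+1}}-1}.
\end{equation}

Choose an integer $h_j$. Let $\alpha_i=\ell_{h_j+i}$ if $h_j+i\in I_j$, let $\beta_i=\ell_{h_j+k+i}$ if $h_j+k+i\in I_{j+1}$, and let all other entries of $\alpha$ and $\beta$ be zero. We write
\[
\bar\alpha_i=\sum_{l\leq i}\alpha_l,\qquad\bar\beta_i=\sum_{l>i}\beta_l .
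\]
When $\alpha_i>0$, we have $D_{h_j+i}=(Y_j+Y_{j+1})e^{-\bar\alpha_i}$, and the part of $Y_{j+1}$ missing from $S_{h_j+i}$ equals $Y_{j+2}(e^{\bar\beta_i}-1)$. Therefore
\begin{equation}
\label{2.2}
\sum_{i\in I_j}t_i=\sum_{i\in I_j}(e^{\ell_i}-1)+K_j,\qquad K_j=K(\alpha,\beta;\omega_j),
\end{equation}
where
\[
K(\alpha,\beta;\omega)=\sum_{i:\,\alpha_i\neq0}(e^{\alpha_i}-1)\frac{w_i}{1-w_i},\qquad
w_i=\omega e^{\bar\alpha_i}(e^{\bar\beta_i}-1).
\]
We consider $K$ only when the $w_i$ occurring in it are less than $1$, as they are in \eqref{2.2}. For non-negative entries,
\begin{equation}
\label{2.3}
K(\alpha,\beta;\omega)\geq\omega\sum_{i<l}\alpha_i\beta_l .
\end{equation}

Now suppose that $5\leq m\leq k/3+2$, and that $x$ has period $k+3-m$ and is supported on $m$ consecutive places of each period. These groups form clusters, and we may take $Y_j=1$. The denominator of the first term of a group misses the last two terms of the next group. That of the second term misses only the last one, and the other denominators miss nothing. Let the first two terms be $u_1,u_2$, let the last two be $v_2,v_1$, and choose the middle terms so that their quotients $t_i$ are equal. The sum of the $t_i$ over a period is then \eqref{1.2}. Hence
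\begin{equation}
\label{2.4}
B(k)\leq\frac{k\,d_m}{k+3-m}.
\end{equation}
If $h_j$ is the second place of the group, then $K_j$ depends only on the four numbers $z=(\alpha_{-1},\alpha_0,\beta_0,\beta_1)$. In general, we write $K(z;\omega)$ for the value of $K$ when all other entries vanish.

To solve the Lagrange equations for this family, we introduce a small parameter $\tau>0$ and put
\[
s=e^\tau-1,\qquad\varphi(\ell)=e^\ell-1-e^\tau\ell,\qquad\kappa=-\varphi(\tau)=\tfrac12\tau^2+O(\tau^3).
\]
For $\ell\geq0$ we have
\begin{equation}
\label{2.5}
\varphi(\ell)\geq-\kappa+\tfrac12(\ell-\tau)^2,\qquad\varphi(\ell)\geq\tfrac12\ell^2-s\ell .
\end{equation}
The function $g(z;\omega)=\sum_{i=1}^4\varphi(z_i)+K(z;\omega)$ is analytic near $z=0$, $\omega=1/2$, $\tau=0$, and
\[
g(z;\omega)=\tfrac12|z|^2+\omega(z_1z_3+z_1z_4+z_2z_4)-s(z_1+z_2+z_3+z_4)+O(|z|^3).
\]
At $z=0$, $\omega=1/2$ its Hessian in $z$ has least eigenvalue $1-\cos(\pi/5)>0$. So $g(\,\cdot\,;1/2)$ has a unique critical point near $0$, which is analytic in $\tau$:
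\[
z(\tau)=\big(\tfrac25,\tfrac45,\tfrac45,\tfrac25\big)\tau+O(\tau^2).
\]
Let $\sigma(\tau)$ be the sum of its coordinates, and let
\[
H=g(z(\tau);\tfrac12)=-\tfrac65\tau^2+O(\tau^3),\qquad
\lambda=\partial_\omega g(z(\tau);\tfrac12)=O(\tau^2).
\]
For $|z|\leq10\tau$ and $\omega$ near $1/2$, we have $\partial_\omega\nabla_zg=O(\tau)$ and $\partial_\omega^2g=O(\tau^2)$. Taylor's formula then gives absolute constants $c,C>0$ such that, in this range,
\begin{equation}
\label{2.6}
g(z;\omega)\geq H+\lambda(\omega-\tfrac12)+c|z-z(\tau)|^2-C\tau^2(\omega-\tfrac12)^2 .
\end{equation}

For large real $m$, define $\tau=\tau(m)\sim L/m$ and $f(m)$ by
\begin{equation}
\label{2.7}
(m-4)\tau+\sigma(\tau)=L,\qquad f(m)=e^\tau L-(m-4)\kappa+H .
\end{equation}
When $m$ is an integer, the \emph{model cluster} is the group of $m$ terms with $Y_j=Y_{j+1}=1$ whose numbers $\ell_i$ are
\[
z_1(\tau),\ z_2(\tau),\ \tau,\ \ldots,\ \tau,\ z_3(\tau),\ z_4(\tau).
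\]
By \eqref{2.2}, repeating it gives the sum $f(m)$ per period. In particular $d_m\leq f(m)$. We shall see later that equality holds for large $m$.

Since $dH/d\tau=-e^\tau\sigma$ and $d\kappa/d\tau=\tau e^\tau$, \eqref{2.7} gives
\[
f'(m)=-\kappa,\qquad \tau'(m)=-\frac{\tau}{m}+O(\tau^3),\qquad f''(m)=\frac{\tau^2}m+O(\tau^4).
\]
Consequently
\begin{equation}
\label{2.8}
\begin{split}
f(m-1)-f(m)&=\kappa+\frac{\tau^2}{2m}+O(\tau^4),\\
f(m)-f(m+1)&=\kappa-\frac{\tau^2}{2m}+O(\tau^4).
\end{split}
\end{equation}
Define $k'_m$ like $k_m$, with $f(m)$ in place of $d_m$. Then
\[
k'_{m}=m-3+\frac{f(m)}{f(m)-f(m+1)},\qquad k'_{m-1}=m-3+\frac{f(m)}{f(m-1)-f(m)},
\]
so that $k'_m\sim2m^2/L$ and $k'_m-k'_{m-1}\sim4m/L$.

Suppose that $k'_{m-1}\leq k\leq k'_m$, and let $\operatorname{dist}(k)$ be the distance from $k$ to the nearer endpoint. Put
\[
\rho=\frac{f(m)}{k+3-m}.
\]
As $k$ crosses this interval, $\rho$ decreases from the first to the second value in \eqref{2.8}, at a rate comparable to $\tau^4$. Hence there are absolute constants $c_1,C_1>0$ with
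\begin{equation}
\label{2.9}
|\rho-\kappa|\leq\frac{\tau^2}{2m}+\big(C_1-c_1\operatorname{dist}(k)\big)\tau^4 .
\end{equation}
We also record that $k\sim2L/\tau^2$ and $k\rho=L+O(\tau)$.

\section{Sadov's approach versus Redheffer's approach}
\label{sec3}

Sadov's lower bound comes from cutting the sum into blocks of length $k$. We need his argument with the discarded terms retained. For an admissible $x$ and an integer $p$, let
\[
E(p)=\sum_{i=p+1}^{p+k}t_i-L+\frac12\log\frac{S_{p+k}}{S_p}.
\]
For $p<i\leq p+k$, write $u_i=x_{i+k+1}+\cdots+x_{p+2k}$ and $D'_i=S_i+u_i$. The numbers $\log(1+x_i/D'_i)$ have sum $\log(1+S_p/S_{p+k})$, and so
\begin{equation}
\label{3.1}
\begin{split}
E(p)={}&\log\cosh\Big(\frac12\log\frac{S_p}{S_{p+k}}\Big)
+\sum_{i=p+1}^{p+k}\Big(\frac{x_i}{D'_i}-\log\Big(1+\frac{x_i}{D'_i}\Big)\Big)\\
&+\sum_{i=p+1}^{p+k}\frac{x_iu_i}{S_iD'_i}.
\end{split}
\end{equation}
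All three terms are non-negative, whence
\begin{equation}
\label{3.2}
E(p)\geq0,\qquad|\log(S_{p+k}/S_p)|\leq2E(p)+2L .
\end{equation}

In Redheffer's language, $E(p)\geq0$ is a recurrent inequality with step $k$ and auxiliary term $\frac12\log S_p$. It cannot be sharp, because the sequences of Section \ref{sec2} have period less than $k$. We shall therefore take steps from one cluster to the next, and use \eqref{3.1} to find the clusters.

After repeating the period, we may assume that $n\geq100k$. We call $x$ \emph{reduced} if one cannot obtain an admissible sequence with a smaller sum by replacing some positive terms of a period by zeros. Finitely many such replacements lead to a reduced sequence, so it suffices to prove \eqref{1.1} for reduced sequences. Put
\[
E^*(p)=\frac1k\sum_{|q-p|\leq20k}E(q).
\]
When a hypothesis $E^*(p)\leq\delta$ is in force, $o(1)$ denotes a quantity bounded by a function of $\delta$ and $k$ alone, which tends to $0$ as $\delta\to0$ and $k\to\infty$.

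\begin{lemma}
\label{lem1}
Let $x$ be reduced and $E^*(p)\leq\delta$, where $\delta$ is small and $k$ is large. After multiplying $x$ by a constant, there is an integer $h$ with $|h-p|\leq k$ such that the following hold for $|j|\leq8$.
\begin{enumerate}
\item[(a)] The terms with $|i-h-jk|\leq k/2$ have sum $1+o(1)$. All but $o(1)$ of this sum comes from $|i-h-jk|\leq\sqrt\delta\,k+1$.
\item[(b)] $x_i=o(1)$ and $1-o(1)\leq S_i\leq2+o(1)$ for $|i-h-jk|\leq k$.
\item[(c)] $x_i=0$ and $E(i)\leq2\delta$ for $k/5\leq i-h-jk\leq4k/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a residue class modulo $k$ \emph{fair} if $E(q)\leq\sqrt\delta$ for all its members $q$ with $|q-p|\leq20k$. At most $\sqrt\delta\,k$ classes are not fair. Choose $a\in(p-k,p]$ in a fair class. For $0\leq y\leq k$ and $|j|\leq17$, let $P_j(y)$ be the sum of the $x_i$ with $a+jk<i\leq a+jk+y$.

We apply \eqref{3.1} at the points $a+jk$. By its first term, we can normalize $x$ so that $P_j(k)=1+o(1)$ for all these $j$. The second term gives $x_i=o(1)$. The third gives $\sum x_iu_i=o(1)$ on each block. Since $u_i$ decreases along a block, it follows that
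\begin{equation}
\label{3.3}
P_j(y)\big(1-P_{j+1}(y)\big)=o(1).
\end{equation}
As $S_{a+jk+y}=1-P_j(y)+P_{j+1}(y)+o(1)$, this proves (b).

Suppose that $a+y$ is in a fair class. The first term of \eqref{3.1} shows that $P_{j+1}(y)-P_j(y)=\vartheta+o(1)$, with $\vartheta$ independent of $j$. If $P_1(y)\leq1/2$, then $P_0(y)$ and $P_{-1}(y)$ are $o(1)$ by \eqref{3.3}. Otherwise $P_2(y)$ and $P_3(y)$ are $1+o(1)$. In both cases $\vartheta=o(1)$. Using \eqref{3.3} again, we see that either all $P_j(y)$ are $o(1)$ or all are $1+o(1)$. The first alternative holds at $y=0$ and the second at $y=k$. The change takes place between two consecutive fair values $y_1<y_2$, and $y_2-y_1\leq\sqrt\delta\,k+1$. This proves (a) with $h=a+y_1$. Both (a) and (b) have in fact been shown for $|j|\leq12$.

For $|j|\leq10$, let $\Gamma_j$ be the range of $i$ in (c). Its terms have sum $v=o(1)$, and $S_i=1+o(1)$ there. Suppose that $v>0$, and replace these terms by zeros. The sequence stays admissible by (b), and quotients with sum $(1+o(1))v$ disappear. The only other quotients affected have $-4k/5\leq i-h-jk<k/5$. By (b), each is multiplied by at most $1+(1+o(1))v$. Their sum is $L+o(1)$, by (a), (b) and the smallness of $E$ at a fair point near $h+jk-k/2$. Since $L<1$, the whole sum decreases, which is impossible for a reduced sequence. Thus $v=0$.

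Finally, for $|j|\leq8$ the sequence vanishes on $\Gamma_j$, $\Gamma_{j+1}$ and $\Gamma_{j+2}$, so $E$ is constant on $\Gamma_j$. As $\Gamma_j$ has at least $k/2$ elements, this constant is at most $2\delta$.
\end{proof}

Near a point $p$ as in the lemma, we cut the sequence in the middle of every maximal run of at least $k/2$ zeros. By (c) this produces clusters $I_j$, one around each point $h+jk$. The rule for cutting does not involve $p$, so clusters obtained from different points agree.

From now on, $h_j$ is the least integer for which $\bar\alpha_0\geq\bar\beta_0$. It exists because $\bar\alpha_0-\bar\beta_0$ is non-decreasing in $h_j$ and passes from $-\Lambda_{j+1}$ to $\Lambda_j$. Thus
\begin{equation}
\label{3.4}
\bar\alpha_0\geq\bar\beta_0,\qquad\bar\alpha_{-1}\leq\bar\beta_{-1}.
\end{equation}
By (a), $h_j$ lies within $o(k)$ of the point $h+jk$. Also, $K_j$ is the third term of \eqref{3.1} at a point in the middle of the run of zeros preceding the cluster. So the clusters within distance $4k$ of $p$ satisfy
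\begin{equation}
\label{3.5}
\Lambda_j=L+o(1),\quad\max_{I_j}\ell_i=o(1),\quad K_j=o(1),\quad h_j-h_{j-1}=k+o(k).
\end{equation}
By \eqref{2.3} and \eqref{3.4}, $K_j\geq\omega_j\max(\bar\alpha_{-1}^2,\bar\beta_0^2)$. Hence we also have
\begin{equation}
\label{3.6}
\bar\alpha_{-1}=o(1),\qquad\bar\beta_0=o(1).
\end{equation}

\section{The Overlap of Two Clusters}
\label{sec4}

We first solve the quadratic problem that governs the ends of the clusters. Let $1\leq r\leq\infty$, and let $(a_i)_{i\leq r}$ and $(b_l)_{l\geq-r}$ be non-negative sequences. Write $\bar a_i=\sum_{l\leq i}a_l$ and $\bar b_i=\sum_{l>i}b_l$, and put
\begin{gather*}
N=\sum_{1\leq i\leq r}\big((a_i-1)^2+(b_{-i}-1)^2\big)+\sum_{i\leq0}(a_i^2+b_{-i}^2)+\sum_{i<l}a_ib_l,\\
Q=N-2(\bar a_0+\bar b_{-1}).
\end{gather*}
We consider only pairs for which these sums are finite. A pair is \emph{balanced} if $\bar a_0\geq\bar b_0$ and $\bar a_{-1}\leq\bar b_{-1}$.

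The \emph{model pair} has $a_i=b_{-i}=0,\frac25,\frac45,1$ for $i\leq-2$, $i=-1$, $i=0$, $i\geq1$ respectively. It is balanced and has $Q=-12/5$. We say that a pair is \emph{near the model} if each of
\[
\bar a_{-2},\ a_{-1},\ a_0,\ a_1,\qquad\bar b_1,\ b_1,\ b_0,\ b_{-1}
\]
differs from its model value by less than $1/100$.

\begin{lemma}
\label{lem2}
There are a finite $r$ and a constant $c>0$ such that every balanced pair which is not near the model satisfies
\[
Q\geq-\tfrac{12}5+c(1+N).
\]
\end{lemma}

\begin{proof}
For a balanced pair, $N\geq\bar a_0\bar b_0\geq\bar b_0^2$ and $N\geq\bar a_{-1}\bar b_{-1}\geq\bar a_{-1}^2$. Therefore
\begin{equation}
\label{4.1}
\bar a_0+\bar b_{-1}\leq4\sqrt N,\qquad Q\geq N-8\sqrt N .
\end{equation}
This settles the case $N\geq256$. If $N\leq256$ and $1\leq y\leq r$ is an integer, then
\[
\bar a_{-y-1}\,(y-16\sqrt y)\leq\bar a_{-y-1}\sum_{-y\leq l\leq-1}b_l\leq256,
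\]
and the same bound holds for $\bar b_y$. Consider any sequence of balanced pairs with $N\leq256$ and with $r$ tending to or equal to $\infty$. It has a subsequence converging term by term, and by the last bound all the sums $\bar a_i$, $\bar b_i$ converge to those of the limit. The limit is balanced and, by Fatou's lemma, its $Q$ is at most the lower limit of the values of $Q$. It is therefore enough to prove that, for $r=\infty$, the model is the only balanced pair with $Q\leq-12/5$.

Let $r=\infty$. Shifting both sequences by one place does not change $Q$, since one constant term $1$ is lost and another is gained. Every pair has a balanced shift, because $\bar a_i-\bar b_i$ is non-decreasing and runs from $-\infty$ to $\infty$. By the compactness just proved, $Q$ attains its minimum over all pairs. Varying one term of a minimizer gives
\[
a_i=(1-\bar b_i/2)_+,\qquad b_l=(1-\bar a_{l-1}/2)_+ .
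\]
So $a$ is non-decreasing, $b$ is non-increasing, and $a_i=0$ for all sufficiently negative $i$. Shift the pair so that the first positive term of $a$ is $a_1=y\leq1$. Then $b_1=1$, and for $i\geq1$,
\[
b_{i+1}=(b_i-a_i/2)_+,\qquad a_{i+1}=a_i+b_{i+1}/2 .
\]
Moreover, $b_{i+1}=0$ forces $a_i=1$. We find
\[
b_2=1-\tfrac12y,\qquad a_2=\tfrac12+\tfrac34y,\qquad b_3=\big(\tfrac34-\tfrac78y\big)_+ .
\]
If $b_3=0$, then $y=2/3$, which makes $b_3$ positive. Hence $b_3>0$, and
\[
a_3=\tfrac78+\tfrac5{16}y,\qquad b_4=\big(\tfrac5{16}-\tfrac{33}{32}y\big)_+ .
\]
If $b_4=0$, then $y=2/5$ and the pair is a shift of the model. If $b_4>0$, then $a_4=\frac{33}{32}-\frac{13}{64}y>2b_4$, so $b_5=0$, $a_4=1$ and $y=2/13$. In this case
\[
(a_1,a_2,a_3)=(b_4,b_3,b_2)=\big(\tfrac2{13},\tfrac8{13},\tfrac{12}{13}\big),\qquad Q=-\tfrac{31}{13}>-\tfrac{12}5 .
\]
Thus the minimizers are the shifts of the model, and only the model itself is balanced.
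\end{proof}

We fix this value of $r$ and return to the exact function $K$.

\begin{lemma}
\label{lem3}
There are absolute constants $c_2\in(0,1/8]$, $C$ and $\varepsilon_0>0$ with the following property. Let $0<\tau<\varepsilon_0$ and $|\omega-\frac12|<\varepsilon_0$. Let $\alpha,\beta$ be finitely supported non-negative sequences which satisfy \eqref{3.4} and for which $K$ is defined. Put
\[
\eta=\bar\alpha_r-z_1(\tau)-z_2(\tau)-r\tau,\qquad\zeta=\bar\beta_{-r-1}-z_3(\tau)-z_4(\tau)-r\tau .
\]
Then
\begin{equation}
\label{4.2}
\begin{split}
&\sum_{i\leq r}\varphi(\alpha_i)+\sum_{l\geq-r}\varphi(\beta_l)+K(\alpha,\beta;\omega)\\
&\qquad\geq H-2r\kappa+\lambda(\omega-\tfrac12)-C\tau^2(\omega-\tfrac12)^2+c_2(\eta^2+\zeta^2).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $a_i=\alpha_i/s$ for $i\leq r$ and $b_l=\beta_l/s$ for $l\geq-r$. This pair is balanced.

Suppose first that it is not near the model. By \eqref{2.3}, \eqref{2.5} and Lemma \ref{lem2}, the left-hand side of \eqref{4.2} is at least
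\[
\frac{s^2}2\big(Q-2r-|2\omega-1|N\big)\geq\frac{s^2}2\Big(-\frac{12}5-2r+\frac c2(1+N)\Big),
\]
provided $\varepsilon_0\leq c/4$. On the other hand,
\[
H-2r\kappa+\lambda(\omega-\tfrac12)=\frac{s^2}2\Big(-\frac{12}5-2r+O(\varepsilon_0)\Big),
\]
and $\eta^2+\zeta^2=O(s^2(1+N))$ by \eqref{4.1}. So \eqref{4.2} holds if $\varepsilon_0$ and $c_2$ are small enough.

Now suppose that the pair is near the model, and let $z=(\alpha_{-1},\alpha_0,\beta_0,\beta_1)$. For $i=-1,0$, the number $w_i$ exceeds its value in $K(z;\omega)$ by at least $\omega\bar\beta_1$, and $w/(1-w)$ has derivative at least $1$. Estimating the terms with $i=1$ and $i\leq-2$ as in \eqref{2.3}, we get
\[
K(\alpha,\beta;\omega)\geq K(z;\omega)+\omega\bar\beta_1(\alpha_{-1}+\alpha_0+\alpha_1)+\omega\bar\alpha_{-2}(\beta_{-1}+\beta_0+\beta_1).
\]
Both sums in parentheses exceed $2.17s$, and we may assume $\omega\geq0.49$. We use $\varphi(\ell)\geq-s\ell$ for the entries in $\bar\alpha_{-2}$ and $\bar\beta_1$, and the first inequality of \eqref{2.5} for $\alpha_i,\beta_{-i}$ with $1\leq i\leq r$. The left-hand side of \eqref{4.2} is then at least
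\[
g(z;\omega)-2r\kappa+\frac12\sum_{i=1}^r\big((\alpha_i-\tau)^2+(\beta_{-i}-\tau)^2\big)+\frac s{20}(\bar\alpha_{-2}+\bar\beta_1).
\]
As $\bar\alpha_{-2},\bar\beta_1\leq s/100$, the last term is at least $\bar\alpha_{-2}^2+\bar\beta_1^2$. Now \eqref{4.2} follows from \eqref{2.6} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
\label{sec5}

Let $m$ be a large integer and $k'_{m-1}\leq k\leq k'_m$. We take $\tau=\tau(m)$ and $\rho$ as in Section \ref{sec2}, and set
\[
\mu=\tfrac12e^\tau-\tfrac34\lambda=\tfrac12+O(\tau),\qquad
\rho'=\rho-\frac{2\tau^4}k\big(C_2-c_1\operatorname{dist}(k)\big)_+ ,
\]
where $C_2$ is an absolute constant chosen below. We shall prove that every reduced sequence satisfies
\begin{equation}
\label{5.1}
\sum_{i=1}^nt_i\geq\rho'n .
\end{equation}
The main step is the following recurrent inequality.

\begin{lemma}
\label{lem4}
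There is an absolute constant $\delta_0>0$ such that, for large $k$, the following holds. One can attach a number $R_j$ to each cluster $I_j$ so that
\begin{equation}
\label{5.2}
\sum_{i\in I_j}t_i-\mu\log\frac{Y_j}{Y_{j+1}}-\rho'(h_j-h_{j-1})\geq R_j-R_{j+1}
\end{equation}
whenever $I_j$ is within distance $k$ of a point $p$ with $E^*(p)\leq\delta_0$. If $I_j$ is within distance $k$ of a point with $E^*(p)\leq\delta\leq\delta_0$, then $R_j=o(1)$.
\end{lemma}

\begin{proof}
We take $\delta_0$ so small that the errors in \eqref{3.5} and \eqref{3.6} are as small as the estimates below require.

The \emph{head} of $I_j$ consists of its indices $i\leq h_j+r$, and the \emph{tail} of its indices $i\geq h_{j-1}+k-r$. By \eqref{3.5} and \eqref{3.6}, the $\ell_i$ have sum $o(1)$ on each of these, whereas $\Lambda_j=L+o(1)$. So the head and the tail are disjoint and leave a non-empty \emph{body} between them. With
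\[
\Delta_j=k+3-m-(h_j-h_{j-1}),
\]
the body has $M_j=m-4-2r+\Delta_j$ elements.

Put $\xi_j=\Lambda_j-L$. Let the sums of the $\ell_i$ over the head and over the tail be
\[
z_1(\tau)+z_2(\tau)+r\tau+\eta_j\qquad\text{and}\qquad z_3(\tau)+z_4(\tau)+r\tau+\zeta_j .
\]
Writing $\theta_j=\xi_j-\eta_j-\zeta_j$, we see from \eqref{2.7} that the sum of $\ell_i-\tau$ over the body is $\theta_j-\Delta_j\tau$. Hence, by \eqref{2.5},
\begin{equation}
\label{5.3}
\sum_{\text{body}}\varphi(\ell_i)\geq-\kappa M_j+\frac{(\theta_j-\Delta_j\tau)^2}{2M_j}.
\end{equation}
Let $F_j$ be the sum of $\varphi(\ell_i)$ over the tail of $I_j$, and define
\[
R_j=F_j+\lambda\xi_j+\tfrac18\xi_j^2-c_2\zeta_j^2 .
\]
The last assertion of the lemma follows from \eqref{3.5} and \eqref{3.6}.

By \eqref{2.2}, we have
\[
\sum_{i\in I_j}t_i=e^\tau\Lambda_j+\sum_{i\in I_j}\varphi(\ell_i)+K_j .
\]
We apply Lemma \ref{lem3} to the head of $I_j$ and the tail of $I_{j+1}$. To handle its terms in $\omega_j$, note that \eqref{2.1} gives $\omega_j-\frac12=-\frac12\xi_j-\xi_{j+1}+O(\xi_j^2+\xi_{j+1}^2)$. Thus
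\[
\lambda(\omega_j-\tfrac12)-C\tau^2(\omega_j-\tfrac12)^2\geq-\tfrac12\lambda\xi_j-\lambda\xi_{j+1}-\tfrac18(\xi_j^2+\xi_{j+1}^2).
\]
Also $\log(Y_j/Y_{j+1})=2\xi_j-\xi_j^2+O(|\xi_j|^3)$, so our choice of $\mu$ gives
\[
e^\tau\Lambda_j-\mu\log\frac{Y_j}{Y_{j+1}}\geq e^\tau L+\tfrac32\lambda\xi_j+\tfrac38\xi_j^2 .
\]
Adding these estimates to \eqref{5.3} and using \eqref{2.7}, we obtain
\begin{align*}
\sum_{i\in I_j}t_i-\mu\log\frac{Y_j}{Y_{j+1}}\geq{}&R_j-R_{j+1}+f(m)-\kappa\Delta_j\\
&+\frac{(\theta_j-\Delta_j\tau)^2}{2M_j}+c_2(\xi_j^2+\eta_j^2+\zeta_j^2).
\end{align*}
The last term is at least $c_2\theta_j^2/3$. By the Cauchy--Schwarz inequality, the second line is at least $\Delta_j^2\tau^2/(2M_j+3/c_2)$. Since $\rho(h_j-h_{j-1})=f(m)-\rho\Delta_j$ and $h_j-h_{j-1}\geq k/2$, it remains to show that
\begin{equation}
\label{5.4}
\frac{\Delta^2\tau^2}{2m+2|\Delta|+3/c_2}-|\rho-\kappa|\,|\Delta|\geq-\big(C_2-c_1\operatorname{dist}(k)\big)_+\tau^4
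\end{equation}
for every integer $\Delta$. This is clear for $\Delta=0$. For $|\Delta|=1$ the fraction equals $\tau^2/(2m)+O(\tau^4)$, so \eqref{5.4} follows from \eqref{2.9} with a suitable $C_2$. For $|\Delta|\geq2$ and large $m$, the fraction is at least $0.9|\Delta|\tau^2/m$, whereas $|\rho-\kappa|\leq0.6\tau^2/m$.
\end{proof}

We now deal with the parts of the sequence that have no clusters. For $p\geq1$, define
\[
\Phi(p)=\sum_{i=1}^pt_i+\mu\log S_p,\qquad\Theta(p)=\frac1k\sum_{i=0}^{k-1}\Phi(p+i)-\rho'p .
\]
Inequality \eqref{5.1} says that the increment of $\Theta$ over a period is non-negative. By \eqref{3.2} and $k\rho'=L+O(\tau)$,
\begin{equation}
\label{5.5}
\Theta(p+1)-\Theta(p)=\frac{E(p)+O(\tau)(1+E(p))}k .
\end{equation}
By periodicity, we may restrict attention to large $p$.

Suppose that $E^*(p)\leq\delta\leq\delta_0$. Let $I_j$ be a cluster with $h_j$ nearest to $p$, and let $T_j$ be the sum of the $t_i$, $i\geq1$, preceding $I_j$. We claim that
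\begin{equation}
\label{5.6}
\Theta(p)=T_j+\mu\log Y_j+L-\rho'h_j+o(1).
\end{equation}
By \eqref{5.5}, we may replace $p$ by $p'=h_j-\lfloor k/2\rfloor$ at a cost of $o(1)$. Lemma \ref{lem1} shows that $\Phi(i)-T_j-\mu\log Y_j$ equals $o(1)$ for $p'\leq i\leq h_j-o(k)$, equals $L+o(1)$ for $h_j+o(k)\leq i<p'+k$, and is bounded in between. Its average is therefore $L/2+o(1)$. As $\rho'(h_j-p')=L/2+o(1)$, the claim follows.

Next suppose that $p\leq q$, that $E^*\leq\delta_0$ on $[p,q]$, and that $E^*\leq\delta$ at both $p$ and $q$. Let $I_0$ and $I_J$ be the clusters attached to $p$ and $q$ in \eqref{5.6}. We sum \eqref{5.2} over $0\leq j<J$. At the two ends we have $R_0,R_J=o(1)$ and $h_{J-1}-h_{-1}=h_J-h_0+o(k)$. So \eqref{5.6} yields
\begin{equation}
\label{5.7}
\Theta(q)-\Theta(p)\geq-o(1),
\end{equation}
where the error depends only on $\delta$ and $k$, and not on $q-p$.

Put $\delta_1=k^{-1/4}$, so that $\tau/\delta_1\to0$. Call $p$ \emph{marked} if $E^*(p)\leq\delta_1$. There are three cases.

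If $E^*\leq\delta_0$ everywhere, we apply \eqref{5.7} with $\delta=\delta_0$ to an interval made of many periods. Dividing by their number and passing to the limit gives \eqref{5.1}.

If no point is marked, the mean of $E$ over a period is at least $\delta_1/41$, and \eqref{5.1} follows from \eqref{5.5}.

In the remaining case, consider the maximal runs on which $E^*\leq\delta_0$. In each run that contains a marked point, take the interval from its first to its last marked point. By \eqref{5.7} with $\delta=\delta_1$, the loss of $\Theta$ on such an interval tends to $0$ uniformly as $k\to\infty$. These intervals alternate with intervals $[q,p']$ which have marked endpoints, no marked interior point, and an interior point where $E^*>\delta_0$. For one of the latter, let $\Sigma=k^{-1}\sum_{q\leq i<p'}E(i)$. Then
\[
\Sigma\geq\delta_0-2\delta_1,\qquad
\delta_1(p'-q-1)\leq\sum_{q<i<p'}E^*(i)\leq41k(\Sigma+2\delta_1).
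\]
It follows that $\tau(p'-q)/k=O(\tau/\delta_1)\Sigma$. By \eqref{5.5}, $\Theta(p')-\Theta(q)\geq\delta_0/2$ for large $k$. This gain exceeds the loss on the preceding interval, so \eqref{5.1} holds in this case too.

We have shown that $B(k)\geq k\rho'$. Here $\rho'=\rho$ if $\operatorname{dist}(k)\geq C_2/c_1$, and always $k(\rho-\rho')=O(\tau^4)=O(k^{-2})$. Since $k'_m-k'_{m-1}\to\infty$, for each large $m$ there is an integer $k$ with $\rho'=\rho$. For this $k$, \eqref{2.4} gives
\[
\frac{kf(m)}{k+3-m}\leq B(k)\leq\frac{k\,d_m}{k+3-m}\leq\frac{kf(m)}{k+3-m}.
\]
Thus $d_m=f(m)$ and $k_m=k'_m$ for all large $m$. Both \eqref{1.3} and \eqref{1.4} now follow, and Theorem \ref{thm2} is proved. \qed

\section{Applications of Theorem \ref{thm2}}
\label{sec6}

We begin with the asymptotic formula.

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $k_{m-1}\leq k\leq k_m$ and $\nu=m-8/5$. We have $\sigma(\tau)=\frac{12}5\tau+O(\tau^2)$ and $H=-\frac{12}5\kappa+O(\tau^3)$. So \eqref{2.7} gives $\tau=L/\nu+O(\tau^3)$ and
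\[
d_m=e^\tau L-\nu\kappa+O(\tau^3)=\nu(2^{1/\nu}-1)+O(\nu^{-3}).
\]
By \eqref{2.9}, $\kappa=(1+O(\tau))L/k$, whence $\nu=\sqrt{Lk/2}+O(1)$. As $k+3-m=k+7/5-\nu$, we deduce from \eqref{1.4} that
\[
B(k)=\Big(L+\frac{L^2}{2\nu}+\frac{L^3}{6\nu^2}\Big)\Big(1+\frac{\nu-7/5}k+\frac{\nu^2}{k^2}\Big)+O(k^{-3/2}).
\]
The function $L^2/(2\nu)+L\nu/k$ is stationary at $\nu=\sqrt{Lk/2}$, so it equals $\sqrt{2L^3/k}+O(k^{-3/2})$. The terms of order $1/k$ add up to
\[
\frac1k\Big(\frac{L^2}3+\frac{L^2}2+\frac{L^2}2-\frac{7L}5\Big),
\]
as required.
\end{proof}

Our last result shows that the exceptional values of $k$ in Theorem \ref{thm2} do occur.

\begin{theorem}
\label{thm3}
There is an absolute constant $c>0$ such that, if $m$ is large and $k$ is an integer nearest to $k_m$, then
\[
B(k)\leq\min\Big(\frac{k\,d_m}{k+3-m},\ \frac{k\,d_{m+1}}{k+2-m}\Big)-\frac c{k^2}.
\]
\end{theorem}

\begin{proof}
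Let $P=k+3-m$ and $\rho_*=\min(d_m/P,\ d_{m+1}/(P-1))$. We alternate the model clusters of sizes $m$ and $m+1$, placing the second term of each cluster exactly $k$ places before the next-to-last term of the following one. The resulting sequence has period $2P-1$, and every $Y_j$ equals $1$.

Split $z(\tau(m))=(\alpha,\beta)$ and $z(\tau(m+1))=(\alpha',\beta')$ into their first two and last two coordinates. By \eqref{2.2}, the sum of the $t_i$ over a period is
\[
d_m+d_{m+1}+K(\alpha,\beta')+K(\alpha',\beta)-K(\alpha,\beta)-K(\alpha',\beta'),
\]
with $\omega=1/2$ throughout. The quadratic part of $K$ is $\frac12(z_1z_3+z_1z_4+z_2z_4)$, and $\tau(m)-\tau(m+1)\sim\tau^2/L$. Hence this mixed difference of $K$ is asymptotic to
\[
-\frac12\Big(\frac8{25}+\frac4{25}+\frac8{25}\Big)\frac{\tau^4}{L^2}=-\frac{2\tau^4}{5L^2}.
\]
On the other hand,
\[
d_m+d_{m+1}-(2P-1)\rho_*\leq\frac{(d_m-d_{m+1})|k-k_m|}{P-1}\leq(1+o(1))\frac{\tau^4}{8L}.
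\]
Since $1/(8L)<2/(5L^2)$, the sum over a period falls below $(2P-1)\rho_*$ by a fixed positive multiple of $\tau^4$. The assertion follows, as $\tau^4\sim4L^2/k^2$.
\end{proof}

Finally, clusters improve on the upper bound of Theorem \ref{thm1} already for small $k$. For $k\geq4$, the sequence of period $k-1$ that repeats $2-\sqrt2,\ \sqrt2-1,\ 0,\ldots,0$ gives $B(k)\leq2(\sqrt2-1)k/(k-1)$. Therefore $B(k)<0.921<\gamma_k$ for every $k\geq10$.

\end{document}
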